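\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf i}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Hol}{\mathrm H}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bs}{\boldsymbol}

\title{\bf On the Volume Conjectures for fillings of fundamental shadow link complements, uniformly in the slopes and the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

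\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the absolute values of the Reshetikhin-Turaev invariants of the Dehn fillings of a fundamental shadow link complement. Its relative error is $O(1/r)$ uniformly in the level $r$, the rational slopes and the colors of the cores, and at level $r$ it covers all but a fraction $O(1/r)$ of the fillings. The main term is the one predicted by the Asymptotic Expansion Conjecture for an auxiliary hyperbolic cone manifold, found by lattice reduction modulo $r$, multiplied by Jacobi triple products. As consequences, we find the level at which the Volume Conjecture sets in for a long filling, show that below this level the invariants of closed manifolds detect the volumes of other, singular, manifolds, and prove a universal limit law for random fillings. The key step writes the invariant of every filling as a lattice sum of a single wave packet.
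\end{abstract}

\tableofcontents

\section{Introduction}

The volume conjectures predict that the quantum invariants of a hyperbolic $3$-manifold grow at a rate given by its volume. The first of them concerned knots \cite{K,MM}. Chen and Yang \cite{CY} formulated one for closed manifolds, and Ohtsuki \cite{O} and Gang-Romo-Yamazaki \cite{GRY} predicted the constant term. For an odd integer $r\geqslant3$, let $\RT_r$ be the $\mathrm{SO}(3)$ Reshetikhin-Turaev invariant at $q=e^{2\pi\ii/r}$. In absolute value, the two predictions combine as follows.

\begin{conjecture}[\cite{CY,O,GRY}]\label{conj}
Let $M$ be a closed oriented hyperbolic $3$-manifold with adjoint twisted Reidemeister torsion $\mathrm{Tor}(M)$. Then
$$|\RT_r(M)|=\frac{e^{\frac r{4\pi}\Vol(M)}}{\sqrt{|\mathrm{Tor}(M)|}}\Big(1+O\Big(\frac1r\Big)\Big).$$
\end{conjecture}

This is known for the hyperbolic surgeries on the figure-eight knot \cite{O,WY0}. It was recently proved for the long integral fillings of any fundamental shadow link complement by Shen \cite{S} and by Meng-Wu-Yang-Yang \cite{MWYY}. The latter paper also treats the relative version \cite{WY1,WY2}, in which the cores of the filling are colored and the metric has cone singularities, and extends earlier work of Pandey-Wong \cite{PW}.

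In these results the filling is fixed before $r$ tends to infinity, and the joint limit is explicitly left aside in \cite{S}. They do not say at which level the geometry of a given filling becomes visible, nor what the invariant of a typical filling is at a given level. Conjecture \ref{conj} cannot hold uniformly, because $|\RT_r|$ depends only on the slopes modulo $r$ (compare \cite{Ka}). In this article we find and prove the formula that does hold uniformly.
\\

Let $X$ be a fundamental shadow link complement with boundary tori $T_1,\dots,T_n$. The complete hyperbolic structure identifies $\Gamma_j=H_1(T_j;\Z)$, up to rotation, with a lattice of covolume $1$ in $\C$. We write $|v|$ for the length of a vector and $v\wedge v'$ for the oriented area. Choose primitive vectors $s_j\in\Gamma_j$, and $t_j\in\Gamma_j$ with $s_j\wedge t_j=1$. Let $X(\bs s)$ be the Dehn filling along the $s_j$, and let $\RT_r(X(\bs s),\bs b)$ be its relative invariant, with the cores framed by the $t_j$ and colored by $b_j\in\{0,2,\dots,r-3\}$. For $\bs b=\bs0$ this is $\RT_r(X(\bs s))$.

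We attach to $(r,\bs s,\bs b)$ the following \emph{reduced data}. Let $w_j$ be a shortest nonzero vector of the index $r$ sublattice
$$\Lambda_j=\Z s_j+r\Gamma_j,$$
and complete it to a basis $(w_j,w_j')$ of $\Lambda_j$ with $w_j\wedge w_j'=r$. Write
\begin{equation}\label{xi}
(b_j+1)t_j\equiv\xi_jw_j'+\xi_j'w_j\pmod{\Lambda_j},
\end{equation}
so that $\xi_j,\xi_j'\in\frac1r\Z$. Changing the signs of $w_j$ and $w_j'$ if necessary, we take $0\leqslant\xi_j<\frac12$, and we let
$$\theta_j=2\pi(1-2\xi_j)\in(0,2\pi]\qquad\text{and}\qquad\kappa=\max_j\frac{\theta_j}{|w_j|}.$$
If $\kappa$ is small, there is a unique hyperbolic structure near the complete one whose logarithmic holonomies satisfy $\Hol(w_j)=\ii\theta_j$. Its completion $X_{\bs w,\bs\theta}$ is a hyperbolic cone manifold: if $w_j$ is $d_j$ times a primitive vector, then $T_j$ is filled along that vector with cone angle $\theta_j/d_j$. Let $\T_{\bs w}$ be the adjoint twisted Reidemeister torsion of $X$ at this structure with respect to the classes $w_j$. Finally, let
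$$\tau_j=\frac{\Hol(w_j')}{\Hol(w_j)},\qquad Q_j=e^{2\pi\ii\tau_j},\qquad z_j=e^{2\pi\ii(\xi_j\tau_j+\xi_j')},$$
and recall the Jacobi triple product
\begin{equation}\label{J}
J(z,Q)=\sum_{l\in\Z}(-1)^lQ^{\frac{l(l-1)}2}z^l=\prod_{m\geqslant1}(1-Q^m)(1-Q^{m-1}z)(1-Q^mz^{-1}).
\end{equation}

\begin{theorem}\label{main}
There exist $\epsilon,\delta,r_0>0$, depending only on $X$, such that the following hold for all odd $r\geqslant r_0$, all slopes $\bs s$ and all colorings $\bs b$.
\begin{enumerate}[(1)]
\item If $\kappa\leqslant\epsilon$, then
$$|\RT_r(X(\bs s),\bs b)|=\frac{e^{\frac r{4\pi}\Vol(X_{\bs w,\bs\theta})}}{\sqrt{|\T_{\bs w}|}}\prod_{j=1}^n|J(z_j,Q_j)|\cdot\Big(1+O\Big(\frac1r\Big)\Big).$$
In particular, the invariant is nonzero, and
$$\frac{4\pi}r\log|\RT_r(X(\bs s),\bs b)|=\Vol(X_{\bs w,\bs\theta})+O\Big(\frac{\log r}r\Big).$$
The implied constants depend only on $X$.
\item If $\kappa>\epsilon$, then $|\RT_r(X(\bs s),\bs b)|\leqslant e^{\frac r{4\pi}(\Vol(X)-\delta)}$. For each $\bs b$, this case occurs for a fraction $O(1/r)$ of the classes of slopes modulo $r$.
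\end{enumerate}
\end{theorem}

For $\bs b=\bs 0$ the left-hand side in (1) is the invariant of a closed manifold, while the right-hand side generally belongs to a different filling with a singular metric. The two fillings agree when $r\geqslant|s_j|^2$ for all $j$. This gives a uniform form of Conjecture \ref{conj}, for rational as well as integral slopes.

\begin{theorem}\label{onset}
Let $M=X(\bs s)$, where $2\pi/\epsilon\leqslant|s_j|\leqslant\sqrt r$ for all $j$, and let $\lambda_j$ be the complex length of the $j$-th core geodesic. Then, uniformly in $\bs s$ and $r\geqslant r_0$,
$$|\RT_r(M)|=\frac{e^{\frac r{4\pi}\Vol(M)}}{\sqrt{|\mathrm{Tor}(M)|}}\prod_{j=1}^n\prod_{m\geqslant1}\prod_{k=-1}^{1}\big|1-e^{-(mr+k)\lambda_j}\big|\cdot\Big(1+O\Big(\frac1r\Big)\Big).$$
\end{theorem}

Since $\re\lambda_j$ is comparable to $|s_j|^{-2}$, the prediction of Conjecture \ref{conj} becomes accurate as soon as $r$ is large compared with the reciprocal of the length of the shortest core. At lower levels, even the growth rate can be wrong.

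\begin{theorem}\label{other}
Let $w_j\in\Gamma_j$ be primitive with $|w_j|\geqslant2\pi/\epsilon$, and let $\Vol(X(\bs w))<V<\Vol(X)$. Then there are closed hyperbolic fillings $M_r$ of $X$ with
$$\lim_{r\to\infty}\Vol(M_r)=\Vol(X)\qquad\text{and}\qquad\lim_{r\to\infty}\frac{4\pi}r\log|\RT_r(M_r)|=V.$$
\end{theorem}

For a typical filling, the triple products fluctuate according to a law that does not depend on $X$. Let
$$\Theta(\tau,\xi,\xi')=(\im\tau)^{\frac14}\Big|\sum_{l\in\Z}(-1)^le^{\pi\ii\tau(l-\frac12+\xi)^2+2\pi\ii l\xi'}\Big|$$
be the norm of the odd Jacobi theta function. Let $\mathcal L$ be the law of $\Theta$ when $\tau$ is distributed by normalized hyperbolic area on the modular surface and $(\xi,\xi')$ is uniform on $(\R/\Z)^2$.

\begin{theorem}\label{law}
For each odd $r$, choose the classes of the $s_j$ independently and uniformly among the elements of order $r$ of $\Gamma_j/r\Gamma_j$. There is a constant $\T_0>0$, given by (\ref{T0}), such that as $r\to\infty$,
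$$r^{\frac n4}\sqrt{\T_0}\,e^{-\frac r{4\pi}\Vol(X)}\,|\RT_r(X(\bs s))|$$
converges in distribution to a product of $n$ independent random variables of law $\mathcal L$.
\end{theorem}

\begin{remark}
If $\bs b=\bs0$ and $w_j=s_j$, then $Q_j=z_j^r$. In this case $J(z_j,Q_j)/\prod_m(1-z_j^m)$ is the Andrews-Gordon product $\prod_{m\not\equiv0,\pm1\ (\mathrm{mod}\ r)}(1-z_j^m)^{-1}$, which is the normalized vacuum character of the $(2,r)$ Virasoro minimal model.
\end{remark}

\begin{remark}
We do not prove Conjecture \ref{conj} for all closed hyperbolic $3$-manifolds. Fixed short slopes fall under Theorem \ref{main} (2), where we only obtain an upper bound. We also do not track the phases of the invariants. The only use made of fundamental shadow links is Proposition \ref{key}, so all four theorems hold for any cusped hyperbolic manifold satisfying that proposition.
\end{remark}

The usual method applies the Poisson Summation Formula to a surgery presentation and estimates each Fourier coefficient. It meets two difficulties here. The presentation of a rational filling has unbounded length. Moreover, once $|s_j|$ is larger than $\sqrt r$, many Fourier coefficients have the same size and cancel each other.

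To avoid both, we show that the invariants of all the fillings are sums, over arithmetic progressions, of the metaplectic transforms of a single function (Propositions \ref{key} and \ref{period}). The Weak Reflection Symmetry of \cite{MWYY,S} enters at this point. Such a sum depends only on the lattices $\Lambda_j$ and the points (\ref{xi}), so it may be computed in reduced bases (Proposition \ref{zak}). Only a compact family of transforms then remains (Proposition \ref{stable}). The last ingredient is an estimate for perturbed theta series that keeps its relative accuracy near the zeros of the theta function (Lemma \ref{tail}).

Treating Dehn filling through the action of $\mathrm{SL}(2;\Z)$ on a semiclassical state goes back to Jeffrey \cite{Je} and Charles-March\'e \cite{CMa} at the unitary root of unity. At the present root, Kalfagianni-Marasinghe-Wong \cite{KMW} use Gaussian approximations of boundary states to study fixed gluings along tori. The lattice sum in Proposition \ref{zak} is the classical Weil-Brezin (or Zak) transform, and its use for limit laws follows Marklof's work on theta sums \cite{Ma}. A limit law of a different kind, in which the root of unity varies, is due to Bettin-Drappeau \cite{BD}.

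\section{Preliminaries}

Throughout, $r$ is odd and large, and a \emph{unit} is a complex constant of absolute value $1$. The letters $c$, $C$ and $\delta$ denote positive constants that depend only on $X$ and may change from line to line.

\subsection{Frames and relative Reshetikhin-Turaev invariants}

A \emph{frame} $B$ is a choice, for each $j$, of a basis $(e_j,e_j')$ of $\Gamma_j\otimes\R$ with $e_j\wedge e_j'=1$. It is \emph{integral} if these are bases of the $\Gamma_j$, and \emph{orthonormal} if $e_j'=\ii e_j$ for all $j$. The meridians $u_j$ and the preferred longitudes $v_j$ of the link \cite[Section 2.3]{MWYY} form an integral frame $B_0$.

We normalize the invariants as in \cite[Section 2.1]{MWYY}, and let $\mu_r=\frac2{\sqrt r}\sin\frac{2\pi}r$. For an integral frame $B=(s_j,t_j)_j$, let
$$\psi^B(b_1+1,\dots,b_n+1)=\RT_r(X(\bs s),\bs b).$$
Each nonzero residue modulo $r$ equals $\pm(b+1)$ for exactly one color $b$. Hence $\psi^B$ extends uniquely to a function on $(\Z/r)^n$ that is odd in each variable. It transforms by the following two rules.
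\begin{enumerate}
\item[(T)] Replacing $(s_j,t_j)$ by $(s_j,t_j+s_j)$ multiplies $\psi^B$ by a unit times $(-1)^{x_j}e^{\pi\ii x_j^2/r}$.
\item[(S)] Replacing $(s_j,t_j)$ by $(-t_j,s_j)$ applies to the $j$-th variable a unit times the transform $\psi\mapsto r^{-\frac12}\sum_{x\in\Z/r}e^{2\pi\ii xx'/r}\psi(x)$.
\end{enumerate}
Indeed, (T) is the framing factor $e^{\pi\ii b(b+2)/r}$. The move (S) is the surgery along the framed core, whose meridian becomes the new core. By the surgery formula, it acts by a unit times the matrix
$$\mu_r[(a+1)(b+1)]=\tfrac2{\sqrt r}\sin\tfrac{2\pi(a+1)(b+1)}r.$$
Both operators are unitary, and the two moves connect all integral frames.

\subsection{The Neumann-Zagier potential and the torsion}\label{NZ}

Near the complete structure, the $\Hol(u_j)$ are holomorphic coordinates on the deformation space. The Neumann-Zagier potential $\Phi$ is even in each of them, and satisfies $d\Phi=\frac12\sum_j\Hol(v_j)\,d\Hol(u_j)$ and $\im\Phi(\bs0)=\Vol(X)$ \cite{NZ}. Extend $\Hol$ to $\Gamma_j\otimes\R$ by linearity. For a frame $B$, use the coordinates $\eta_j=\Hol(e_j)/2\ii$, and let
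$$\Phi_B=\Phi+\frac14\sum_j\big(\Hol(e_j)\Hol(e_j')-\Hol(u_j)\Hol(v_j)\big),\qquad S_B=\frac{\Phi_B-\Phi(\bs0)}{4\pi\ii}.$$
Then $S_B$ is even in each $\eta_j$, and
\begin{equation}\label{dS}
\frac{\partial S_B}{\partial\eta_j}=\frac{\Hol(e_j')}{4\pi},\qquad S_B(\bs\eta)=\frac{\ii}{4\pi}\sum_j\frac{e_j'}{e_j}\eta_j^2+O(|\bs\eta|^4).
\end{equation}
Since $\im(e_j'/e_j)>0$, we have $\re S_B\leqslant-c|\bs\eta|^2$ for small real $\bs\eta$. If $e_j=w_j/|w_j|$, the volume formula of \cite{NZ} (see \cite[Section 2.2]{MWYY}) reads
\begin{equation}\label{vol}
\Vol(X_{\bs w,\bs\theta})=\Vol(X)+4\pi\re S_B\Big(\frac{\theta_1}{2|w_1|},\dots,\frac{\theta_n}{2|w_n|}\Big).
\end{equation}

The torsion $\T_{\bs u}$ with respect to the meridians is holomorphic, even and nonzero near the complete structure. By Porti \cite{P}, up to sign,
\begin{equation}\label{tor}
\T_{\bs e}=\det\Big(\frac{\partial\Hol(e_j)}{\partial\Hol(u_k)}\Big)\T_{\bs u}\qquad\text{and}\qquad\mathrm{Tor}(X(\bs s))=\frac{\T_{\bs s}}{\prod_j4\sinh^2(\lambda_j/2)}.
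\end{equation}
We use the first formula to define $\T_{\bs e}$ for arbitrary real vectors $e_j$. At the complete structure the Jacobian is $\prod_je_j/u_j$. Therefore the number
\begin{equation}\label{T0}
\T_0=\frac{|\T_{\bs e}(\bs0)|}{\prod_j|e_j|}
\end{equation}
does not depend on $\bs e$.

\subsection{Fundamental shadow links and quantum $6j$-symbols}

Suppose $X$ is built from $N$ blocks, so that $\Vol(X)=2Nv_8$, where $v_8$ is the volume of the regular ideal octahedron. Each block has six edges, which lie on components of the link, and each component contains at least one edge. For a vector $\bs a$ indexed by the components, let $\bs a_k$ be the six-tuple it induces on the $k$-th block. By \cite{C} (see \cite[Proposition 2.3]{MWYY}), there are integers $\iota_j$ with
\begin{equation}\label{FSL}
\psi^{B_0}(\bs a+\bs1)=\mu_r^{-N}\prod_{j=1}^n(-1)^{\frac{\iota_ja_j}2}q^{\frac{\iota_ja_j(a_j+2)}4}\prod_{k=1}^N\{\bs a_k\},
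\end{equation}
where $\{\cdot\}$ is the quantum $6j$-symbol, taken to be zero on inadmissible tuples. For a six-tuple of colors, put $\alpha_i=2\pi(a_i+1)/r$, and let $\bs\pi=(\pi,\dots,\pi)$. In \cite[Definition 3.5]{MWYY} the symbol is extended to real tuples, in particular to all those with $\bs\alpha$ near $\bs\pi$. We use the same notation for the extension.

\begin{proposition}\label{sixj}
\begin{enumerate}[(1)]
\item \emph{(\cite[Theorem 1.2]{BDKY}, \cite[Proposition 2.10, Sections 3 and 6.1]{MWYY})} The symbols of admissible tuples are $O(re^{\frac r{2\pi}v_8})$. For each $\rho>0$ there is a $\delta>0$ such that they are $O(e^{\frac r{2\pi}(v_8-\delta)})$ when $|\bs\alpha-\bs\pi|\geqslant\rho$.
\item \emph{(\cite[Section 3, Formula (6.2), Propositions 6.3 and 6.4]{MWYY})} On a complex neighborhood of $(\bs\pi,\frac{7\pi}4)$ there are holomorphic functions $U_r=U+U^{(1)}/r+O(r^{-2})$, purely imaginary at real points, with the following properties. For real $\bs\alpha$, the function $\im U(\bs\alpha,\cdot)$ has a nondegenerate maximum. Its critical value $W(\bs\alpha)$ is $2\ii$ times the volume of the truncated tetrahedron with dihedral angles $|\alpha_i-\pi|$. For a small interval $I$ centered at $\frac{7\pi}4$, and uniformly for real $\bs\alpha$ near $\bs\pi$,
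$$\{\bs a\}=\frac{(-1)^{\frac{r+1}2}}\pi\sin\frac{2\pi}r\int_Ie^{\frac r{4\pi\ii}U_r(\bs\alpha,x)}dx+O\big(e^{\frac r{2\pi}(v_8-\delta)}\big).$$
\item \emph{(Weak Reflection Symmetry, \cite[Proposition 3.7]{MWYY}; see also \cite{S})} Replacing one $\alpha_i$ by $2\pi-\alpha_i$ changes the extended symbol by $O(e^{\frac r{2\pi}(v_8-\delta)})$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{geom}
\begin{enumerate}[(1)]
\item \emph{(\cite[Proposition 4.1]{WY1})} We have
$$4\pi\ii\,S_{B_0}(\bs\eta)=\sum_k\big(W(\bs\pi+\bs\eta_k)-W(\bs\pi)\big)-\frac12\sum_j\iota_j\eta_j^2.$$
\item \emph{(\cite{WY2}, in the form of \cite[Remark 1.5]{MWYY}; see also \cite{CMu})} If $\eta_j=2\pi(a_j+1)/r-\pi$ converges to a small nonzero limit for each $j$, then
$$|\psi^{B_0}(\bs a+\bs1)|\sim|\T_{\bs u}(\bs\eta)|^{-\frac12}e^{\frac r{4\pi}\Vol(X)+r\re S_{B_0}(\bs\eta)}.$$
\item \emph{(\cite{WY3})} We have $\T_{\bs u}=\pm2^{3N}\prod_k\sqrt{\det G_k}$, where $G_k$ is the Gram matrix of the $k$-th tetrahedron. In particular, the argument of $\T_{\bs u}$ is constant for small real $\bs\eta$.
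\end{enumerate}
\end{proposition}

\section{Wave packets}

\subsection{The metaplectic operators}

To three kinds of change of the $j$-th basis of a frame we associate unitary operators on $L^2(\R^n)$. They act on the variable $\eta=\eta_j$ and preserve the Schwartz space:
\begin{align}
(e,e')&\mapsto(e,e'+pe),\ p\in\R: & f&\mapsto e^{\frac{\ii rp\eta^2}{4\pi}}f(\eta),\label{shear}\\
(e,e')&\mapsto(ke,e'/k),\ k>0: & f&\mapsto k^{-\frac12}f(\eta/k),\label{dil}\\
(e,e')&\mapsto(-e',e): & f&\mapsto\widehat f(\eta')=\frac{\sqrt r}{2\pi}\int_\R f(\eta)e^{\frac{\ii r\eta\eta'}{2\pi}}d\eta.\label{four}
\end{align}
These moves connect all frames. In a given frame, represent $e_j$ by the operator $2\ii\eta_j$ and $e_j'$ by $\frac{4\pi}r\partial_{\eta_j}$, and extend linearly. Each of the three operators intertwines the representations of the old and the new frame. A sequence of moves that returns to the initial frame therefore commutes with all $\eta_j$ and $\partial_{\eta_j}$, and so acts by a unit. Consequently a function $f$ in the frame $B_0$ determines a function $f^B$ in every frame $B$, up to a unit. This is the metaplectic representation \cite{F}.

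Below, \emph{even} means even in each variable, and $D_\rho\subset\C^n$ is the polydisc of radius $\rho$.

\begin{definition}\label{packet}
A sequence $f_r$ of even Schwartz functions on $\R^n$ is a \emph{wave packet} in the frame $B$ if there are a small $\rho>0$, units $\omega_r$ and even holomorphic functions $A_r$ on $D_\rho$ such that:
\begin{enumerate}[(i)]
\item each Schwartz seminorm of $f_r$ is bounded by a power of $r$;
\item $A_r=\omega_r\T_{\bs e}^{-\frac12}+O(1/r)$ on $D_\rho$;
\item $f_r=\mathbf1_{D_\rho}A_re^{rS_B}+O(e^{-\delta r})$ on $\R^n$.
\end{enumerate}
\end{definition}

Since $\re S_B\leqslant-c|\bs\eta|^2$ at real points, we may decrease $\rho$ at the cost of decreasing $\delta$. By (i), the error in (iii) is also bounded by a power of $r$ times $(1+|\bs\eta|)^{-2n-2}$. Taking the geometric mean of the two bounds gives, with a new $\delta$,
\begin{equation}\label{decay}
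\big|f_r-\mathbf1_{D_\rho}A_re^{rS_B}\big|\leqslant Ce^{-\delta r}(1+|\bs\eta|)^{-n-1}.
\end{equation}

\begin{proposition}\label{stable}
If $f_r$ is a wave packet in the frame $B_0$, then $f_r^B$ is a wave packet in the frame $B$. The radius $\rho$ and all the constants can be chosen uniformly for $B$ in a compact set.
\end{proposition}

\begin{proof}
By the Bruhat decomposition of $\mathrm{SL}(2;\R)$, the frames in a compact set are reached by boundedly many moves, with $p$ and $\log k$ bounded. So it suffices to treat one move. Property (i) and evenness are preserved by each of them. For (\ref{shear}) and (\ref{dil}), properties (ii) and (iii) follow from the definitions of $S_B$ and $\T_{\bs e}$.

Consider (\ref{four}) for $j=1$, call the new frame $B'$, and write $\bs\eta=(\eta,\bs\eta'')$. By (\ref{decay}), $\widehat f_r$ is exponentially small unless $\bs\eta''$ lies in the polydisc of radius $\rho/2$. There it differs by $O(e^{-\delta r})$ from
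$$G_r(\eta',\bs\eta'')=\frac{\sqrt r}{2\pi}\int_{-\rho/2}^{\rho/2}A_r(\bs\eta)e^{r(S_B(\bs\eta)+\frac{\ii\eta\eta'}{2\pi})}d\eta.$$
This function is holomorphic and even.

Let $(\eta',\bs\eta'')\in D_{\rho'}$ with $\rho'$ much smaller than $\rho$. The exponent has a unique critical point $\eta^*$ near $0$. By (\ref{dS}) it is given by $2\ii\eta'=\Hol(-e_1')$, so $(\eta',\bs\eta'')$ are the coordinates of the frame $B'$. At this point $\eta^*\eta'=\frac14\Hol(e_1)\Hol(e_1')$, and therefore the critical value is
$$\frac{\Phi_B-\frac12\Hol(e_1)\Hol(e_1')-\Phi(\bs0)}{4\pi\ii}=S_{B'}.$$
Move the contour to the horizontal segment through $\eta^*$. The real part of the exponent has a nondegenerate maximum on it at $\eta^*$, and the two vertical connecting segments contribute exponentially less. Hence the even holomorphic function $A_r'=G_re^{-rS_{B'}}$ satisfies
$$A_r'=A_r(\eta^*,\bs\eta'')\big(-2\pi\partial_\eta^2S_B\big)^{-\frac12}+O(1/r).$$
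Now $-2\pi\partial_\eta^2S_B=\ii\,\partial\Hol(-e_1')/\partial\Hol(e_1)$. By (\ref{tor}), this is a unit times the ratio of the torsions of $B'$ and $B$. This proves (ii).

It remains to bound $G_r$ at real points outside $D_{\rho'}$. If some coordinate of $\bs\eta''$ has absolute value at least $\rho'$, the integrand is already exponentially small. If $|\eta'|\geqslant\rho'$, move the contour to $\im\eta=h\operatorname{sgn}\eta'$ with $h>0$ small. There $\re S_B\leqslant Ch^2$, so the integrand is $O(e^{r(Ch^2-h\rho'/2\pi)})$. On the vertical segments at $\pm\rho/2$ it is exponentially small as well. This proves (iii).
\end{proof}

\subsection{The wave packet of a fundamental shadow link}

For a Schwartz function $f$ on $\R^n$ and $\bs x\in(\Z/r)^n$, define the periodization
$$Pf(\bs x)=\sum_{\bs m\in\Z^n,\ \bs m\equiv\bs x\ (\mathrm{mod}\ r)}(-1)^{m_1+\dots+m_n}f\Big(\frac{2\pi\bs m}r-\bs\pi\Big).$$
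If $f$ is even, then $Pf$ is odd in each variable. This follows from the substitution $m_j\mapsto r-m_j$, since $r$ is odd.

\begin{proposition}\label{key}
There is a wave packet $f_r$ in the frame $B_0$ such that
$$\psi^{B_0}=e^{\frac r{4\pi}\Vol(X)}\big(Pf_r+O(e^{-\delta r})\big)\qquad\text{on }(\Z/r)^n.$$
\end{proposition}

\begin{proof}
Apply the saddle point method, with $\bs\alpha$ as a holomorphic parameter, to the integral in Proposition \ref{sixj} (2). On a complex neighborhood of $\bs\pi$ the integral equals $r^{-\frac12}g_r(\bs\alpha)e^{\frac r{4\pi\ii}W(\bs\alpha)}$, where $g_r=g+O(1/r)$ is holomorphic. The function $g$ is positive at real points, because the integrand is.

The function $W$ is invariant under each reflection $\alpha_i\mapsto2\pi-\alpha_i$, since this is true for real $\bs\alpha$. Let $\widetilde g_r$ be the average of $g_r$ over the group generated by these six reflections. By Proposition \ref{sixj} (3), for real $\bs\alpha$ near $\bs\pi$ we have
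$$\mu_r^{-1}\{\bs a\}=\frac{(-1)^{\frac{r+1}2}}{2\pi}\,\widetilde g_r(\bs\alpha)\,e^{\frac r{4\pi\ii}W(\bs\alpha)}+O\big(e^{\frac r{2\pi}(v_8-\delta)}\big).$$
For even $a$ and $\eta=2\pi(a+1)/r-\pi$, expanding the square shows that $(-1)^{a/2}q^{a(a+2)/4}$ equals $e^{\ii r\eta^2/8\pi}$ times a unit independent of $a$. Substitute both formulas into (\ref{FSL}) and use Proposition \ref{geom} (1). For small $\bs\eta$ we obtain
$$\psi^{B_0}(\bs a+\bs1)=e^{\frac r{4\pi}\Vol(X)}\big(\omega_rA_r(\bs\eta)e^{rS_{B_0}(\bs\eta)}+O(e^{-\delta r})\big),$$
where $\omega_r$ is a unit and $A_r(\bs\eta)=(2\pi)^{-N}\prod_k\widetilde g_r(\bs\pi+\bs\eta_k)$. If some $\eta_j$ is not small, the left-hand side is $O(e^{\frac r{4\pi}(\Vol(X)-\delta)})$ by Proposition \ref{sixj} (1).

The function $A_r$ is even, and $A_r=A+O(1/r)$ with $A$ holomorphic and positive at real points. By Proposition \ref{geom} (2), $A=|\T_{\bs u}|^{-\frac12}$ on an open subset of $\R^n$. By Proposition \ref{geom} (3) and the identity theorem, $A$ is a unit times $\T_{\bs u}^{-\frac12}$.

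Let $\chi$ be an even smooth cutoff that equals $1$ near $\bs0$ and has small support, and put $f_r=(-1)^n\omega_r\chi A_re^{rS_{B_0}}$. This is a wave packet. As each $a_j+1$ is odd, $Pf_r(\bs a+\bs1)=(-1)^nf_r(\bs\eta)$. The required formula thus holds at the points $\bs a+\bs1$, and by oddness everywhere.
\end{proof}

From now on $f_r$ is this wave packet.

\section{Computation of the Reshetikhin-Turaev invariants}

\subsection{Periodization}

\begin{proposition}\label{period}
For every integral frame $B$,
$$|\psi^B|=e^{\frac r{4\pi}\Vol(X)}\big(|Pf_r^B|+O(e^{-\delta r})\big),$$
where $\delta$ and the implied constant do not depend on $B$.
\end{proposition}

\begin{proof}
We show that, up to units, $P$ intertwines the operator (\ref{shear}) for $p=1$ with (T), and the operator (\ref{four}) with (S). Only one variable is involved, so we suppress the others. Put $y=m-\frac r2$, so that $\eta=2\pi y/r$.

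The first claim is the identity
$$e^{\frac{\ii r\eta^2}{4\pi}}=e^{\frac{\pi\ii r}4}(-1)^me^{\frac{\pi\ii m^2}r},$$
whose right-hand side is $r$-periodic in $m$. For the second, apply the Poisson Summation Formula in $m$, and write $y'=m'-\frac r2$ for $m'\equiv x'\pmod r$:
\begin{align*}
\frac1{\sqrt r}\sum_{x\in\Z/r}e^{\frac{2\pi\ii xx'}r}Pf(x)&=\frac1{\sqrt r}\sum_{m\in\Z}e^{\frac{2\pi\ii m}r(x'+\frac r2)}f\Big(\frac{2\pi y}r\Big)\\
&=\sum_{m'\equiv x'}\frac1{\sqrt r}\int_\R e^{\frac{2\pi\ii}r(y+\frac r2)y'}f\Big(\frac{2\pi y}r\Big)dy=e^{-\frac{\pi\ii r}2}P\widehat f(x').
\end{align*}

The error in Proposition \ref{key} has $\ell^2$-norm $O(r^{n/2}e^{-\delta r})$. The operators (T) and (S) are unitary, so this bound survives any number of moves.
\end{proof}

\subsection{Lattice reduction}

For each $j$, let $(w_j,w_j')$ be any basis of $\Lambda_j$ with $w_j\wedge w_j'=r$, and let $\xi_j,\xi_j'$ satisfy (\ref{xi}). Then $B'=(w_j,w_j'/r)_j$ is a frame. Define
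\begin{equation}\label{Z}
Z=\sum_{\bs l\in\Z^n}f_r^{B'}\big(2\pi(\bs l-\tfrac{\bs1}2+\bs\xi)\big)\prod_{j=1}^n(-1)^{l_j}e^{2\pi\ii l_j\xi_j'}.
\end{equation}

\begin{proposition}\label{zak}
The number $|Z|$ does not depend on these choices, and
\begin{equation}\label{RTZ}
|\RT_r(X(\bs s),\bs b)|=e^{\frac r{4\pi}\Vol(X)}\big(|Z|+O(e^{-\delta r})\big).
\end{equation}
\end{proposition}

\begin{proof}
Adding integers to $\xi_j$ or $\xi_j'$ changes $Z$ by a unit. We check the same for the two generators of the changes of basis of one $\Lambda_j$. Suppress the other variables, and write $F(y)=f_r^{B'}(2\pi y)$.

The move $(w,w')\mapsto(w,w'+w)$ sends $(\xi,\xi')$ to $(\xi,\xi'-\xi)$. By (\ref{shear}) with $p=1/r$, it multiplies $F(y)$ by $e^{\pi\ii y^2}$. At $y=l-\frac12+\xi$ this factor is $e^{2\pi\ii l\xi}$ times a unit independent of $l$, so the two changes cancel.

The move $(w,w')\mapsto(-w',w)$ sends $(\xi,\xi')$ to $(\xi',-\xi)$. On frames it is (\ref{four}) followed by (\ref{dil}) with $k=r$, so it replaces $F$ by $\widetilde F(y')=\int F(y)e^{2\pi\ii yy'}dy$. By the Poisson Summation Formula,
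$$\sum_l(-1)^le^{-2\pi\ii l\xi}\,\widetilde F(l-\tfrac12+\xi')=\sum_lF(l-\tfrac12+\xi)\,e^{2\pi\ii(l-\frac12+\xi)(\xi'-\frac12)},$$
which is a unit times the original sum.

Finally, take the bases $(s_j,rt_j)$, with $\xi_j=(b_j+1)/r$ and $\xi_j'=0$. Then $B'$ is the integral frame $B=(s_j,t_j)_j$, and $Z=\pm Pf_r^B(\bs b+\bs1)$. Proposition \ref{period} gives (\ref{RTZ}).
\end{proof}

\section{Asymptotics}

\subsection{An estimate for theta series}

Let $y=\im\tau\geqslant\frac12$, $0\leqslant\xi<\frac12$ and $\xi'\in\R$, and put $Q=e^{2\pi\ii\tau}$ and $z=e^{2\pi\ii(\xi\tau+\xi')}$. The terms of the series (\ref{J}) are $c_l=(-1)^lQ^{l(l-1)/2}z^l$. They satisfy $|c_l|=e^{-\pi h_l}$, where
$$h_l=y\,l(l-1+2\xi)\geqslant0.$$
For $h\geqslant0$, consider the tail $R(h)=\sum_{l:\,h_l>h}c_l$.

\begin{lemma}\label{tail}
With absolute constants,
$$c|1-z|\leqslant|J(z,Q)|\leqslant C|1-z|\qquad\text{and}\qquad\int_0^\infty|R(h)|e^h\,dh\leqslant C|J(z,Q)|.$$
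\end{lemma}

\begin{proof}
For $m\geqslant1$, the numbers $Q^m$ and $Q^mz^{\pm1}$ have absolute value at most $e^{-\pi(2m-1)/2}$. So the first claim follows from the product in (\ref{J}).

For the second, pair the index $l\geqslant1$ with $1-l$. We have
$$c_l=-z^{2l-1}c_{1-l},\qquad h_l\geqslant h_{1-l}\geqslant\tfrac12(l-1)^2,\qquad e^{h_{1-l}-h_l}=|z|^{\frac{2l-1}\pi}\geqslant|z|^{2l-1},$$
and
$$R(h)=\sum_{l\geqslant1}\Big((c_l+c_{1-l})\mathbf1_{h<h_{1-l}}+c_l\mathbf1_{h_{1-l}\leqslant h<h_l}\Big).$$
Since $|z|\leqslant1$, both $|1-z^{2l-1}|$ and $1-|z|^{2l-1}$ are at most $(2l-1)|1-z|$. Hence each of the quantities
$$|c_l+c_{1-l}|\,e^{h_{1-l}}\qquad\text{and}\qquad|c_l|\big(e^{h_l}-e^{h_{1-l}}\big)$$
is at most $(2l-1)|1-z|e^{-(\pi-1)h_{1-l}}$. Summing over $l$ bounds the integral by $C|1-z|$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We compute (\ref{Z}) with the reduced data. As $w_j$ is a shortest vector of a sublattice of $\Gamma_j$ of covolume $r$, we have
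\begin{equation}\label{herm}
c\leqslant|w_j|^2\leqslant\frac{2r}{\sqrt3}.
\end{equation}

\medskip\noindent Step I. \emph{Reduction to an orthonormal frame.} Let $E$ be the orthonormal frame with $e_j=w_j/|w_j|$. Such frames form a compact set. By Proposition \ref{stable}, $f_r^E$ is a wave packet, with amplitude $A_r$ and phase $S=S_E$, and all its constants depend only on $X$.

Write $w_j'/r=e_j'/|w_j|+p_jw_j$ with $p_j\in\R$. Then $B'$ is obtained from $E$ by the moves (\ref{dil}) with $k=|w_j|$ and (\ref{shear}) with $p=p_j$. Up to a unit, we get
\begin{equation}\label{Z2}
Z=\prod_j|w_j|^{-\frac12}\sum_{\bs l}f_r^E(\bs\zeta_{\bs l})\prod_j(-1)^{l_j}e^{2\pi\ii l_j\xi_j'+\pi\ii rp_j(l_j-\frac12+\xi_j)^2},
\end{equation}
where the $j$-th coordinate of $\bs\zeta_{\bs l}$ is $2\pi(l_j-\frac12+\xi_j)/|w_j|$. Its absolute value is smallest for $l_j=0$, where it equals $\theta_j/(2|w_j|)$.

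By (\ref{herm}), the points $\bs\zeta_{\bs l}$ form a grid with spacing at least $c/\sqrt r$. Hence the error term in (\ref{decay}) contributes $O(e^{-\delta r})$ to $Z$. If $\kappa>\epsilon$, then every $\bs\zeta_{\bs l}$ has norm at least $\epsilon/2$, and the main term of $f_r^E$ is exponentially small on the grid as well. With (\ref{RTZ}), this proves the inequality in (2), for any $\epsilon>0$ and a suitable $\delta$.

\medskip\noindent Step II. \emph{Linearization of the phase.} Suppose $\kappa\leqslant\epsilon$. Being even, $S$ and $A_r$ are holomorphic functions of the variables $\nu_j=\zeta_j^2$. Let $\bs\nu^0$ correspond to $\bs l=\bs0$, so that $\nu_j^0=\theta_j^2/(4|w_j|^2)$. This point represents the structure $X_{\bs w,\bs\theta}$. By (\ref{dS}),
\begin{equation}\label{sigma}
\frac{\partial S}{\partial\nu_j}=\frac{\ii\sigma_j}{4\pi},\qquad\text{where }\sigma_j=\frac{\Hol(e_j')}{\Hol(e_j)}=\ii+O(|\bs\nu|).
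\end{equation}
Write $\sigma_j^0=\sigma_j(\bs\nu^0)$ and
$$S(\bs\nu)=S(\bs\nu^0)+\frac{\ii}{4\pi}\sum_j\sigma_j^0(\nu_j-\nu_j^0)+K(\bs\nu),$$
so that $K$ vanishes to second order at $\bs\nu^0$. The number $\tau_j$ of the Introduction is
$$\tau_j=rp_j+\frac{r\sigma_j^0}{|w_j|^2}.$$
By (\ref{herm}) and (\ref{sigma}), $\im\tau_j\geqslant\frac12$ if $\epsilon$ is small. Let $c_{j,l}$, $h_{j,l}$ and $R_j$ be the quantities of Lemma \ref{tail} for $(\tau_j,\xi_j,\xi_j')$. At the point $\bs\zeta_{\bs l}$ we have
$$\nu_j-\nu_j^0=\frac{4\pi^2}{|w_j|^2}\,l_j(l_j-1+2\xi_j)=\frac{4\pi^2}{r\im\sigma_j^0}\,h_{j,l_j}.$$
We use $\nu_j=\nu_j^0+4\pi^2h_j/(r\im\sigma_j^0)$ to regard $\bs\nu$ as a function of $\bs h\in[0,\infty)^n$.

Fix a small $\rho$, and a smooth cutoff $\chi(\bs\nu)$ that equals $1$ if all $\nu_j\leqslant\rho^2/4$ and vanishes if some $\nu_j\geqslant\rho^2/2$. We take $\epsilon<\rho$, so $\chi(\bs\nu^0)=1$. Put
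$$m(\bs h)=\chi(\bs\nu)\frac{A_r(\bs\nu)}{A_r(\bs\nu^0)}e^{rK(\bs\nu)}.$$
In (\ref{Z2}), the linear part of $rS$ combines with the $j$-th oscillating factor to give a fixed unit times $c_{j,l_j}$. Therefore
\begin{equation}\label{Z3}
|Z|=\prod_j|w_j|^{-\frac12}\,\big|A_r(\bs\nu^0)e^{rS(\bs\nu^0)}\big|\,|\Sigma|+O(e^{-\delta r}),
\end{equation}
where
$$\Sigma=\sum_{\bs l}m(h_{1,l_1},\dots,h_{n,l_n})\prod_jc_{j,l_j}.$$
Here $\delta$ depends on $\rho$ but not on $\epsilon$.

\medskip\noindent Step III. \emph{Estimate of $\Sigma$.} Let $|\bs h|=\sum_jh_j$, which is comparable to $r|\bs\nu-\bs\nu^0|$. On the support of $\chi$,
$$|rK|\leqslant Cr|\bs\nu-\bs\nu^0|^2\leqslant C\rho^2|\bs h|\leqslant\tfrac12|\bs h|,$$
provided $\rho$ was chosen small enough. The first derivatives of $rK$ with respect to $\bs h$ are $O(|\bs h|/r)$, and in particular bounded. Its higher derivatives up to order $n$ are $O(1/r)$. So are all the derivatives of $\chi A_r$ of orders $1$ to $n$, by the Cauchy estimates. Also $|A_r(\bs\nu^0)|\geqslant c$. Hence, for each nonempty $I\subset\{1,\dots,n\}$, the mixed derivative $\partial_I=\prod_{j\in I}\partial_{h_j}$ satisfies
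\begin{equation}\label{dm}
|\partial_Im(\bs h)|\leqslant\frac Cr(1+|\bs h|)e^{\frac12|\bs h|}\leqslant\frac Cre^{|\bs h|}.
\end{equation}

Apply the Fundamental Theorem of Calculus to $m$ in each variable, and then sum over $\bs l$. This gives
$$\Sigma=\sum_{I\subset\{1,\dots,n\}}\ \prod_{j\notin I}J(z_j,Q_j)\int_{[0,\infty)^I}\partial_Im(\bs h_I,\bs0)\prod_{j\in I}R_j(h_j)\,d\bs h_I.$$
The term $I=\emptyset$ is $\prod_jJ(z_j,Q_j)$, since $m(\bs0)=1$. By (\ref{dm}) and Lemma \ref{tail}, every other term is at most $\frac Cr\prod_j|J(z_j,Q_j)|$ in absolute value. Thus
\begin{equation}\label{Sig}
\Sigma=\prod_jJ(z_j,Q_j)\cdot\big(1+O(1/r)\big).
\end{equation}

\medskip\noindent Step IV. \emph{Comparison with the error.} If $\xi_j\neq0$, then $\xi_j\geqslant1/r$ and $|z_j|\leqslant e^{-\pi/r}$. If $\xi_j=0$, then $z_j$ is an $r$-th root of unity, and $z_j\neq1$ because $(b_j+1)t_j\notin\Lambda_j$. In both cases Lemma \ref{tail} gives
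$$c/r\leqslant|J(z_j,Q_j)|\leqslant C.$$
Moreover $\re S(\bs\nu^0)\geqslant-C\epsilon^2$. We now fix $\epsilon$ so small that $C\epsilon^2<\delta/2$, for the constants $\delta$ of both (\ref{RTZ}) and (\ref{Z3}). Then these two error terms are exponentially small relative to the main term.

By (\ref{tor}) and Definition \ref{packet} (ii),
$$\prod_j|w_j|^{-\frac12}\,|A_r(\bs\nu^0)|=|\T_{\bs w}|^{-\frac12}\big(1+O(1/r)\big).$$
Together with (\ref{RTZ}), (\ref{Z3}), (\ref{Sig}) and (\ref{vol}), this gives the first formula in (1). The second follows, since $|\T_{\bs w}|$ and the $|J(z_j,Q_j)|$ lie between two powers of $r$.

\medskip\noindent Step V. \emph{The exceptional slopes.} If $\kappa>\epsilon$, then some $\Lambda_j$ contains one of the finitely many nonzero vectors $w\in\Gamma_j$ with $|w|<2\pi/\epsilon$. Write $w=ds'$ with $s'$ primitive, and let $r'=r/\gcd(d,r)$. Then $w\in\Lambda_j$ if and only if $s_j\wedge w\equiv0\pmod r$, that is, if and only if $s_j$ and $s'$ define the same point of $\mathbb P^1(\Z/r')$. Reduction to $\mathbb P^1(\Z/r')$ is equivariant for the transitive action of $\mathrm{SL}(2;\Z)$. So this happens for a fraction $1/|\mathbb P^1(\Z/r')|\leqslant d/r$ of the classes. This completes the proof. \qed

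\subsection{Proof of Theorem \ref{onset} and Theorem \ref{other}}

\begin{proof}[Proof of Theorem \ref{onset}]
A vector of $\Lambda_j$ that is not parallel to $s_j$ has length at least $r/|s_j|\geqslant|s_j|$. So we may take
$$(w_j,w_j')=(s_j,rt_j),\qquad\xi_j=\frac1r,\qquad\xi_j'=0,\qquad\theta_j=2\pi-\frac{4\pi}r,$$
and Theorem \ref{main} (1) applies. We compare $X_{\bs w,\bs\theta}$ with $M$. At $M$ we have $\nu_j=\pi^2/|s_j|^2$, $\Hol(s_j)=2\pi\ii$ and $\Hol(t_j)=-\lambda_j$. Passing from $M$ to $X_{\bs w,\bs\theta}$ changes $\nu_j$ by $-4\pi^2(1-1/r)/(r|s_j|^2)$.

The torsion changes by a factor $1+O(1/r)$. We have $\Hol(t_j)/\Hol(s_j)=p_j+\sigma_j/|s_j|^2$, so by (\ref{vol}) and (\ref{sigma}),
$$\frac r{4\pi}\big(\Vol(X_{\bs w,\bs\theta})-\Vol(M)\big)=\frac12\sum_j\re\lambda_j+O\Big(\frac1r\Big).$$
The ratio $\Hol(t_j)/\Hol(s_j)$ itself changes by $O(1/(r|s_j|^2))$. Hence
$$z_j=e^{-\lambda_j}\Big(1+O\Big(\frac1{r|s_j|^2}\Big)\Big)\qquad\text{and}\qquad Q_j=z_j^r.$$
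Since $\re\lambda_j\geqslant c/|s_j|^2$, replacing $z_j$ by $e^{-\lambda_j}$ changes $1-z_j$ by a factor $1+O(1/r)$. With $y=r/|s_j|^2\geqslant1$, it changes the remaining factors of $J(z_j,Q_j)$ by a total factor $1+O(ye^{-cy}/r)=1+O(1/r)$. Finally $|e^{\lambda_j/2}(1-e^{-\lambda_j})|=|2\sinh(\lambda_j/2)|$, and the second formula in (\ref{tor}) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
By continuity there is a $\theta\in(0,2\pi)$ such that $\Vol(X_{\bs w,\bs\theta})=V$ when all the $\theta_j$ equal $\theta$. Choose integers $k_r$ prime to $r$ with $k_r/r\to\frac12-\frac\theta{4\pi}$. They exist because the reduced residues modulo $r$ become equidistributed.

Choose primitive vectors $s_j$ with $k_rs_j\equiv w_j\pmod{r\Gamma_j}$ and $|s_j|\to\infty$, and let $M_r=X(\bs s)$. By Thurston's Dehn filling theorem, $M_r$ is hyperbolic for large $r$, and $\Vol(M_r)\to\Vol(X)$. We have $\Lambda_j=\Z w_j+r\Gamma_j$, and $w_j$ is a shortest vector of it once $r\geqslant|w_j|^2$. Also $r\xi_j\equiv w_j\wedge t_j\equiv k_r\pmod r$, so $\theta_j\to\theta$. Now apply Theorem \ref{main} (1).
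\end{proof}

\section{The limit law}

Choose $w_j'$ so that the shape $\tau_j^0=w_j'/w_j$ of $\Lambda_j$ lies in the standard fundamental domain $\mathcal F$ of the modular group. Then $\im\tau_j^0=r/|w_j|^2$. We take $\bs b=\bs0$. Theorem \ref{law} is a consequence of the following two propositions.

\begin{proposition}\label{bulk}
If all the $\tau_j^0$ lie in a fixed compact subset of $\mathcal F$, then
$$r^{\frac n4}\sqrt{\T_0}\,e^{-\frac r{4\pi}\Vol(X)}|\RT_r(X(\bs s))|=\prod_j\Theta(\tau_j^0,\xi_j,\xi_j')+O\Big(\frac1r\Big),$$
where the implied constant depends on $X$ and on the compact set.
\end{proposition}

\begin{proof}
Here $|w_j|$ is comparable to $\sqrt r$. So Theorem \ref{main} (1) applies, and $\bs\nu^0=O(1/r)$. By (\ref{vol}), (\ref{sigma}) and (\ref{T0}),
$$\frac r{4\pi}\big(\Vol(X_{\bs w,\bs\theta})-\Vol(X)\big)=-\pi\sum_j\big(\tfrac12-\xi_j\big)^2\im\tau_j^0+O(1/r),$$
$$\tau_j=\tau_j^0+O(1/r),\qquad|\T_{\bs w}|=\T_0\,r^{\frac n2}\prod_j(\im\tau_j^0)^{-\frac12}\cdot\big(1+O(1/r)\big).$$
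It remains to note that, by (\ref{J}),
$$\Theta(\tau,\xi,\xi')=(\im\tau)^{\frac14}e^{-\pi(\frac12-\xi)^2\im\tau}\big|J\big(e^{2\pi\ii(\xi\tau+\xi')},e^{2\pi\ii\tau}\big)\big|.\qedhere$$
\end{proof}

\begin{proposition}\label{equi}
For a uniformly random class $s_j$ of order $r$, the point $(\tau_j^0,\pm(\xi_j,\xi_j'))$ becomes equidistributed in $\mathcal F\times\big((\R/\Z)^2/\pm\big)$ as $r\to\infty$.
\end{proposition}

\begin{proof}
Drop the index $j$. The lattice $\Lambda$ is uniformly distributed among the sublattices of $\Gamma$ with cyclic quotient of order $r$. Their shapes form a Hecke orbit, and these orbits equidistribute with respect to hyperbolic area \cite{COU}. So it suffices to prove the following: for fixed $(k,k')\in\Z^2\setminus\{\bs0\}$, the average of $\cos2\pi(k\xi+k'\xi')$ for given $\Lambda$ tends to $0$, uniformly for $\tau^0$ in a compact set.

Given $\Lambda$, the class of $s$ is a uniform generator of $\Lambda/r\Gamma$. Hence $t$ is a uniform generator of $\Gamma/\Lambda$. Let $v=kw-k'w'$, for a basis $(w,w')$ that we fix up to sign. Then $k\xi+k'\xi'\equiv\pm(v\wedge t)/r\pmod1$. The character $t\mapsto e^{2\pi\ii(v\wedge t)/r}$ of $\Gamma/\Lambda$ has the same order $d$ as $v$ has in $\Gamma/r\Gamma$. Its average over the generators is a normalized Ramanujan sum, of absolute value at most $1/\varphi(d)$, where $\varphi$ is Euler's function.

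The vector $dv$ is a nonzero element of $r\Gamma$, so $d|v|\geqslant cr$. Since $|v|=O(\sqrt r)$, it follows that $d\to\infty$ uniformly, and therefore so does $\varphi(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
By Proposition \ref{equi}, for large $r$ all the $\tau_j^0$ lie in a large compact set with probability arbitrarily close to $1$. On this event Proposition \ref{bulk} applies. The function $\Theta$ is continuous, is $1$-periodic in $\xi$ and $\xi'$, and is invariant under $(\xi,\xi')\mapsto(-\xi,-\xi')$. As the $n$ slopes are independent, the result follows from Proposition \ref{equi}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDKY} G. Belletti, R. Detcherry, E. Kalfagianni and T. Yang, \emph{Growth of quantum $6j$-symbols and applications to the Volume Conjecture}, J. Differential Geom. 120 (2022).
\bibitem{BD} S. Bettin and S. Drappeau, \emph{Modularity and value distribution of quantum invariants of hyperbolic knots}, arXiv:1905.02045.
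\bibitem{CMa} L. Charles and J. March\'e, \emph{Knot state asymptotics II, Witten conjecture and irreducible representations}, arXiv:1107.1646.
\bibitem{CMu} Q. Chen and J. Murakami, \emph{Asymptotics of quantum $6j$ symbols}, J. Differential Geom. 123 (2023).
\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants}, Quantum Topol. 9 (2018).
\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001).
\bibitem{C} F. Costantino, \emph{$6j$-symbols, hyperbolic structures and the volume conjecture}, Geom. Topol. 11 (2007).
\bibitem{F} G. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.
\bibitem{GRY} D. Gang, M. Romo and M. Yamazaki, \emph{All-order volume conjecture for closed $3$-manifolds from complex Chern-Simons theory}, Comm. Math. Phys. 359 (2018).
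\bibitem{Je} L. Jeffrey, \emph{Chern-Simons-Witten invariants of lens spaces and torus bundles, and the semiclassical approximation}, Comm. Math. Phys. 147 (1992).
\bibitem{Ka} E. Kalfagianni, \emph{A note on quantum $3$-manifold invariants and hyperbolic volume}, arXiv:0710.0076.
\bibitem{KMW} E. Kalfagianni, S. Marasinghe and K. H. Wong, \emph{Asymptotics of Turaev-Viro invariants and $\mathrm{PSL}_2(\C)$-representation volumes}, arXiv:2612.03121.
\bibitem{K} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997).
\bibitem{Ma} J. Marklof, \emph{Limit theorems for theta sums}, Duke Math. J. 97 (1999).
\bibitem{MWYY} Y. Meng, B. Wu, T. Yang and Y. Yang, \emph{On the Volume Conjectures for Dehn-filled $3$-manifolds along fundamental shadow link complements with big volume}, arXiv:2611.08517.
\bibitem{MM} H. Murakami and J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001).
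\bibitem{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985).
\bibitem{O} T. Ohtsuki, \emph{On the asymptotic expansion of the quantum $SU(2)$ invariant at $q=\exp(4\pi\sqrt{-1}/N)$ for closed hyperbolic $3$-manifolds obtained by integral surgery along the figure-eight knot}, Algebr. Geom. Topol. 18 (2018).
\bibitem{PW} T. Pandey and K. H. Wong, \emph{On the asymptotic expansion for the relative Reshetikhin-Turaev invariants of fundamental shadow link pairs}.
\bibitem{P} J. Porti, \emph{Torsion de Reidemeister pour les vari\'et\'es hyperboliques}, Mem. Amer. Math. Soc. 128 (1997).
\bibitem{S} C. Shen, \emph{The Chen-Yang volume conjecture for long integral fillings of fundamental shadow links}, arXiv:2609.11839.
\bibitem{WY0} K. H. Wong and T. Yang, \emph{On the Volume Conjecture for hyperbolic Dehn-filled $3$-manifolds along the figure-eight knot}, arXiv:2003.10053.
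\bibitem{WY1} K. H. Wong and T. Yang, \emph{Relative Reshetikhin-Turaev invariants, hyperbolic cone metrics and discrete Fourier transforms I}, Comm. Math. Phys. 400 (2023).
\bibitem{WY2} K. H. Wong and T. Yang, \emph{Asymptotic expansion of relative quantum invariants}.
\bibitem{WY3} K. H. Wong and T. Yang, \emph{Adjoint twisted Reidemeister torsion and Gram matrices}, Adv. Math. 438 (2024).
\end{thebibliography}

\end{document}
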